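\documentclass[twoside]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\proten}{\mathbin{\widehat{\otimes}}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\M}{\mathbb M}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}

\begin{document}

\title{A short proof of the representation theorem\\ for multipliers of the Fourier algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Daws. For any locally compact group $G$, the
multiplier algebra of $A(G)$ is, isometrically and weak$^*$-continuously, the idealiser
of $A(G)$ among the operators on a direct sum of non-commutative $L^p$ spaces, and the
completely bounded analogue also holds. We treat the elements of these spaces as
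functionals on the compactly supported part of $A(G)$, and we recover the norm of $A(G)$
from the $L^p$ norms by smoothing. The approximation theorems for weights and Hilbert
algebras used in the original proof are then unnecessary.
\end{abstract}

\section{Introduction}

Let $G$ be a locally compact group. The coefficients of its left regular representation
form Eymard's Fourier algebra $A(G)$, see \cite{eymard}. This is a Banach algebra of
functions on $G$ and, being the predual of the group von Neumann algebra $VN(G)$, an
operator space. A function $m$ with $mA(G)\subseteq A(G)$ is a \emph{multiplier}. It is
necessarily bounded and continuous, and acts boundedly on $A(G)$. The multipliers form
an algebra $MA(G)$ under the operator norm. Those which act completely boundedly form
$M_{cb}A(G)$, with the matrix norms of $\mc{CB}(A(G))$.

Both are dual Banach algebras, by \cite{DcH}, so the abstract results of
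\cite{dawsdual,uygul} represent them on reflexive spaces. In \cite{daws}, Daws found a
concrete representation, modelled on Young's work \cite{young} on group algebras. He takes
non-commutative $L^p$ spaces $L^p(\hat G)$ over the right von Neumann algebra of $G$, and
forms their $\ell^2$ sum $E$ along a sequence $p_n\to1$. His Theorems~5.3 and~5.4
identify $MA(G)$ and $M_{cb}A(G)$ with the idealisers of $A(G)$ in $\mc B(E)$ and
$\mc{CB}(E)$, respectively. Other constructions of multipliers on such $L^p$ spaces can be
found in \cite{fls,cds,klz}, but we know of no other proof of these two theorems.

We prove both here, for the same spaces and actions, and with no restriction on $G$.
After recalling the definitions in Section~\ref{sec:lp}, we make two observations in
Section~\ref{sec:mod}. The first is that an element of $L^p(\hat G)$ is determined by a
functional on the compactly supported members of $A(G)$. Multipliers then act by
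transposition, as smooth functions act on distributions. This choice of test functions
comes from the theory of quasimeasures, see \cite{gaudry,cowling}. The second is that
convolving on both sides with a bump function maps $L^p(\hat G)$ into $A(G)$, with a bound
which tends to $1$ as $p\to1$. In Section~\ref{sec:rep} we deduce the theorem, and compare
the argument with earlier ones.

Apart from their definition, the only fact about non-commutative $L^p$ spaces which we
quote is that they are reflexive. This is already needed to give $\mc B(E)$ and
$\mc{CB}(E)$ their weak$^*$-topologies. Our operator space conventions are those of
\cite{ER,pisier}. Products of functions are point-wise, convolution is written $*$, and
$C_{00}(G)$ is the space of continuous functions of compact support.

\section{Non-commutative $L^p$ spaces}\label{sec:lp}

This section contains only definitions and standard facts.

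\subsection{The Fourier algebra}

Fix a left Haar measure, with modular function $\nabla$. The regular representations
\[ (\lambda(s)\xi)(t)=\xi(s^{-1}t), \qquad (\rho(s)\xi)(t)=\nabla(s)^{1/2}\xi(ts)
\qquad (\xi\in L^2(G)) \]
generate $VN(G)$ and its commutant $VN_r(G)$. Each member of $A(G)$ has the form
$\omega_{\xi,\eta}(s)=(\lambda(s)\xi|\eta)$, and corresponds to the functional
$y\mapsto(y\xi|\eta)$ on $VN(G)$. By \cite{eymard}, the ideal
$A_c(G)=A(G)\cap C_{00}(G)$ is dense in $A(G)$, and for each compact set some member of
$A(G)$ equals $1$ on that set. If $\mc M$ is $MA(G)$ or $M_{cb}A(G)$, then its standard
predual $Q$ is the closure in $\mc M^*$ of the functionals $m\mapsto\int_G mf$, for
$f\in L^1(G)$; see \cite[Proposition~1.10]{DcH}.

The unitary given by $(K\xi)(s)=\nabla(s)^{-1/2}\xi(s^{-1})$ intertwines $\lambda$ and
$\rho$. We use it to identify $VN_r(G)$ completely isometrically with $A(G)^*$. Thus
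$\ip{\rho(s)}{u}=u(s)$ for $u\in A(G)$, and
\[ \ip{x}{u_{f,g}}=(xf|g), \quad\text{where}\quad u_{f,g}(s)=(\rho(s)f|g)
\qquad (x\in VN_r(G),\ f,g\in L^2(G)). \]

Fix a net $(e_i)$ of non-negative functions in $C_{00}(G)$ of integral $1$, whose
supports lie in one compact set and shrink to the identity. By continuity of translation,
\begin{equation}\label{eq:ai}
\lambda(e_i)\xi\to\xi, \qquad \lambda(e_i)^*\xi\to\xi, \qquad \xi*e_i\to\xi
\qquad (\xi\in L^2(G)).
\end{equation}

\subsection{Interpolation}

We need the following properties of the complex method, from
\cite[Sections~4.1 and~4.2]{bergh}.

\begin{theorem}\label{thm:inter}
Let $(X_0,X_1)$ and $(Y_0,Y_1)$ be compatible couples, and let $0<\theta<1$. Then
$(X_0,X_1)_{[\theta]}$ embeds continuously in $X_0+X_1$, and contains $X_0\cap X_1$ as a
dense subspace. Bounded maps $T_j:X_j\to Y_j$ which agree on $X_0\cap X_1$ induce a map
$(X_0,X_1)_{[\theta]}\to(Y_0,Y_1)_{[\theta]}$ of norm at most
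$\|T_0\|^{1-\theta}\|T_1\|^\theta$. Finally, $(X,X)_{[\theta]}=X$ isometrically.
\end{theorem}

A vector $f\in L^2(G)$ is \emph{left bounded} if the map $h\mapsto f*h$ on $C_{00}(G)$
extends to a bounded operator $\lambda(f)$ on $L^2(G)$. In that case
$\lambda(f)\in VN(G)$. Terp's construction \cite{terp} makes $(VN_r(G),A(G))$ a compatible
couple, in which $x\in VN_r(G)$ and $\omega_{\xi,\eta}\in A(G)$ are identified precisely
when
\begin{equation}\label{eq:terp}
(xf|g)=(\lambda(f)\xi|\lambda(g)\eta) \qquad (f,g \text{ left bounded}).
\end{equation}
This is the couple used in \cite{daws}. There the condition is written as
$\varphi_x(y^*z)=(xJ\Lambda'(y)|J\Lambda'(z))$ for $y,z\in\mathfrak n_{\varphi'}$, where
$\varphi'$ is the Plancherel weight of $VN_r(G)$, with GNS map $\Lambda'$ and modular
conjugation $J$, and where $\varphi_x(w)=(Jw^*J\xi|\eta)$. By the definition of this
weight, $\mathfrak n_{\varphi'}$ consists of the operators $y=J\lambda(f)J$ with $f$ left
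bounded, and $J\Lambda'(y)=f$. Substituting gives \eqref{eq:terp}, and we shall not need
the weight again.

For $1<p<\infty$, the operator space $L^p(\hat G)$ is defined by
\[ \M_k(L^p(\hat G))=\big(\M_k(VN_r(G)),\M_k(A(G))\big)_{[1/p]} \qquad (k\geq1). \]
It is reflexive, being isometric to the spatial $L^p$ space of \cite{hilsum}, by
\cite[Theorem~36]{terp}. We write $\|\cdot\|_p$ for each of its matrix norms, and
$\|\cdot\|_\infty$ and $\|\cdot\|_1$ for those of $VN_r(G)$ and $A(G)$. Put
$L=VN_r(G)\cap A(G)$ and $\Sigma=VN_r(G)+A(G)$.

\subsection{Direct sums of operator spaces}

We regard an $r\times r$ matrix of bounded operators on an operator space $X$ as a map
$X\to\M_r(X)$. The completely bounded norm of this map, when finite, is the norm in
$\M_r(\mc{CB}(X))$.

The $\ell^2$ sum $X$ of operator spaces $X_n$ gets its matrix norms by interpolating, at
$\theta=1/2$, between the $\ell^\infty$ sum and the $\ell^1$ sum. Let
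$T_n:X_n\to\M_r(X_n)$ be uniformly bounded, and let $T:X\to\M_r(X)$ act as $T_n$ in the
$n$th co-ordinate. Then
\begin{equation}\label{eq:sum}
\|T\|_{cb}=\sup_n\|T_n\|_{cb}, \qquad\text{and, if } r=1, \qquad \|T\|=\sup_n\|T_n\|.
\end{equation}
The second formula is elementary. In the first, ``$\geq$'' holds because the co-ordinate
inclusions and projections are complete contractions. For ``$\leq$'', recall that a map
into an $\ell^\infty$ sum, or out of an $\ell^1$ sum, is completely contractive when its
components are, \cite[Section~2.6]{pisier}. This gives the inequality for those two sums,
and we interpolate.

\section{Test functions and smoothing}\label{sec:mod}

We first restate \eqref{eq:terp} in a form which multipliers visibly preserve.

\begin{proposition}\label{prop:test}
Let $x\in VN_r(G)$ and $a\in A(G)$. Then $x=a$ in $\Sigma$ if and only if
\begin{equation}\label{eq:test}
\ip{x}{u}=\int_G a\,u\,\nabla^{-1/2} \qquad (u\in A_c(G)).
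\end{equation}
\end{proposition}
\begin{proof}
Let $a=\omega_{\xi,\eta}$. For $f,g\in C_{00}(G)$ we have $u_{f,g}\in A_c(G)$, and
\[ (\lambda(f)\xi|\lambda(g)\eta)=\int_G\int_G f(ts)\overline{g(t)}\,a(s)\ ds\ dt
=\int_G a\,u_{f,g}\,\nabla^{-1/2}. \]
So for such $f$ and $g$, the equation in \eqref{eq:terp} is the equation in
\eqref{eq:test} with $u=u_{f,g}$.

Suppose that \eqref{eq:terp} holds, and let $u=\omega_{\alpha,\beta}\in A_c(G)$. With
$f=\nabla^{-1/2}u$ and $g=\nabla^{1/2}e_i$ we find
\[ u_{f,g}(s)=\int_G e_i(t)u(ts)\ dt=\omega_{\alpha,\lambda(e_i)^*\beta}(s). \]
These functions are supported in one compact set. By \eqref{eq:ai} they converge to $u$
in $A(G)$, and hence uniformly. Thus \eqref{eq:test} holds for $u$.

Conversely, \eqref{eq:test} gives \eqref{eq:terp} for $f,g\in C_{00}(G)$. Let $\Gamma$ be
the closure of $\{(h,\lambda(h)\xi):h\in C_{00}(G)\}$ in $L^2(G)\oplus L^2(G)$. This
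subspace is invariant under each $\lambda(s)\oplus\lambda(s)$, and so under $y\oplus y$
for each $y\in VN(G)$. If $f$ is left bounded, we may take $y=\lambda(f)$, and obtain
\[ (f,\lambda(f)\xi)=\lim_i\big(\lambda(f)e_i,\ \lambda(f)\lambda(e_i)\xi\big)\in\Gamma. \]
The same argument applies with $\eta$ in place of $\xi$. Hence \eqref{eq:terp} extends by
continuity to all left bounded $f$ and $g$.
\end{proof}

In particular $A_c(G)\subseteq L$, since $a\in A_c(G)$ is identified with
$\rho(\nabla^{-1/2}a)$. Now set
\[ \ip{x+a}{u}=\ip{x}{u}+\int_G a\,u\,\nabla^{-1/2}
\qquad (x\in VN_r(G),\ a\in A(G),\ u\in A_c(G)). \]
By Proposition~\ref{prop:test}, the right side vanishes for all $u$ exactly when $x+a=0$
in $\Sigma$. So each $u\in A_c(G)$ gives a well-defined bounded functional on $\Sigma$,
and \emph{these functionals separate the points of $\Sigma$}.

Let $m\in MA(G)$, and let $x\mapsto m\cdot x$ be the adjoint of multiplication by $m$ on
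$A(G)$. Thus $m\cdot\rho(f)=\rho(mf)$ for $f\in L^1(G)$. For $\zeta=x+a\in\Sigma$ put
$m\cdot\zeta=m\cdot x+ma$. Then
\begin{equation}\label{eq:action}
\ip{m\cdot\zeta}{u}=\ip{\zeta}{mu} \qquad (u\in A_c(G)),
\end{equation}
so $m\cdot\zeta$ does not depend on how $\zeta$ was decomposed. The actions on $VN_r(G)$
and $A(G)$ therefore agree on $L$, and interpolate to a homomorphism
\[ \pi^p:MA(G)\to\mc B(L^p(\hat G)). \]
This is the action considered in \cite{daws}, which comes from the same two end-point
actions.

We next recover the norm of $A(G)$ from the $L^p$ norms. For abelian $G$, the proof
amounts to multiplying by the integrable cut-off $|\hat e_i|^2$ on $\hat G$ and applying
H\"older's inequality.

\begin{proposition}\label{prop:limit}
If $b\in\M_k(L)$, then $\|b\|_p\to\|b\|_1$ as $p\to1$.
\end{proposition}
\begin{proof}
Interpolating the map $z\mapsto zb$ on $\mathbb C$ gives
$\|b\|_p\leq\|b\|_\infty^{1-1/p}\|b\|_1^{1/p}$. Hence
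$\limsup_{p\to1}\|b\|_p\leq\|b\|_1$.

For the other direction, fix $e=e_i$ and consider the maps
\[ VN_r(G)\to A(G);\ x\mapsto\omega_{xe,e}, \qquad\qquad
A(G)\to A(G);\ \omega_{\xi,\eta}\mapsto\omega_{\lambda(e)\xi,\lambda(e)\eta}. \]
On $k\times k$ matrices, the first has norm at most $C_i=k^2\|e\|_{L^2(G)}^2$. The second
is the pre-adjoint of $y\mapsto\lambda(e)^*y\lambda(e)$, so it is a complete contraction.
They agree on $L$: if $x=\omega_{\xi,\eta}$ in $\Sigma$, then \eqref{eq:terp} with
$f=\lambda(s)e$ and $g=e$ gives
\[ (\lambda(s)xe|e)=(x\lambda(s)e|e)=(\lambda(s)\lambda(e)\xi|\lambda(e)\eta)
\qquad (s\in G). \]
Writing $S_i$ for both maps, applied entry-wise, we get
$\|S_ib\|_1\leq C_i^{1-1/p}\|b\|_p$ by interpolation. Therefore
\[ \|S_ib\|_1\leq\liminf_{p\to1}\|b\|_p \]
for every $i$. By \eqref{eq:ai}, $S_ib\to b$ in $\M_k(A(G))$, and the result follows.
\end{proof}

\begin{proposition}\label{prop:norm}
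For $m\in MA(G)$ we have $\|\pi^p(m)\|\leq\|m\|$, and $\|\pi^p(m)\|\to\|m\|$ as $p\to1$.
For $m\in\M_r(MA(G))$ the same statements hold for the completely bounded norms, the
value $\infty$ being allowed.
\end{proposition}
\begin{proof}
We treat the completely bounded norms; for the operator norms, take all matrices to be
$1\times1$. For a matrix $b$ over $\Sigma$, write $m\cdot b$ for the block matrix
$(m_{ij}\cdot b)_{i,j}$.

Let $x$ and $a$ be matrices over $VN_r(G)$ and $A(G)$. Up to a shuffle of indices, the
matrix pairing of $m\cdot x$ with $a$ is that of $x$ with $m\cdot a$. Taking the supremum
over $\|a\|_1\leq1$ gives $\|m\cdot x\|_\infty\leq\|m\|_{cb}\|x\|_\infty$. So
$\|\pi^p(m)\|_{cb}\leq\|m\|_{cb}$, by interpolation.

It remains to show that $\|m\|_{cb}\leq c$, where $c=\liminf_{p\to1}\|\pi^p(m)\|_{cb}$,
and we may suppose that $c<\infty$. If $a\in\M_k(A_c(G))$, then $a$ and $m\cdot a$ both
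have entries in $A_c(G)\subseteq L$. Applying Proposition~\ref{prop:limit} to each,
\[ \|m\cdot a\|_1=\lim_{p\to1}\|m\cdot a\|_p\leq c\lim_{p\to1}\|a\|_p=c\|a\|_1. \]
As $A_c(G)$ is dense in $A(G)$, this shows that $\|m\|_{cb}\leq c$.
\end{proof}

\section{Representing the multiplier algebras}\label{sec:rep}

Let $(p_n)$ be any sequence in $(1,\infty)$ with limit $1$, and let $E$ be the $\ell^2$
sum of the operator spaces $L^{p_n}(\hat G)$. Since $E$ is reflexive, $\mc B(E)$ and
$\mc{CB}(E)$ are the duals of $E\proten E^*$, for the Banach space and the operator space
projective tensor product respectively. Define a homomorphism
\[ \pi:MA(G)\to\mc B(E); \quad \pi(m)(\zeta_n)=(m\cdot\zeta_n). \]
The \emph{idealiser} of a subalgebra $\mc A$ in an algebra $\mc C$ is the set of
$T\in\mc C$ with $T\mc A\subseteq\mc A$ and $\mc AT\subseteq\mc A$.

\begin{theorem}[Daws]
Let $G$ be any locally compact group.
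\begin{enumerate}
\item The map $\pi:MA(G)\to\mc B(E)$ is a weak$^*$-weak$^*$-continuous isometry onto the
idealiser of $\pi(A(G))$ in $\mc B(E)$.
\item It restricts to a weak$^*$-weak$^*$-continuous complete isometry of $M_{cb}A(G)$
onto the idealiser of $\pi(A(G))$ in $\mc{CB}(E)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:norm} and \eqref{eq:sum}, $\pi$ is an isometry, and
$\|\pi(m)\|_{cb}=\|m\|_{cb}$ in $[0,\infty]$ for every matrix $m$ over $MA(G)$. So $\pi$
is a complete isometry on $M_{cb}A(G)$, and
\begin{equation}\label{eq:cb}
\pi(MA(G))\cap\mc{CB}(E)=\pi(M_{cb}A(G)).
\end{equation}

For weak$^*$-continuity, let $\mc M$ be either multiplier algebra, with predual $Q$. As
$Q$ is closed in $\mc M^*$, it is enough to show that the functional
$m\mapsto\mu(\pi(m)\zeta)$ lies in $Q$ for $\zeta$ and $\mu$ in sets with dense linear
span in $E$ and $E^*$. Now $L$ is dense in $L^p(\hat G)$ by Theorem~\ref{thm:inter}. Also
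$A_c(G)$ separates the points of the reflexive space $L^p(\hat G)$, so it is norm dense
in the dual. We may thus suppose that $\zeta$ and $\mu$ each have just one non-zero
co-ordinate, say $a\in L\subseteq A(G)$ and $u\in A_c(G)$. The functional is then either
zero or
\[ m\mapsto\ip{m\cdot a}{u}=\int_G m\,a\,u\,\nabla^{-1/2}, \]
which lies in $Q$ because $au\nabla^{-1/2}\in C_{00}(G)$.

As $A(G)$ is an ideal in $MA(G)$, the image of $\pi$ lies in the idealiser. Conversely,
let $T\in\mc B(E)$ be in the idealiser. For $a\in A(G)$ define $R(a)\in A(G)$ by
$\pi(a)T=\pi(R(a))$. Then
\[ \pi(bR(a))=\pi(ab)T=\pi(aR(b)) \qquad (a,b\in A(G)), \]
so $bR(a)=aR(b)$. We can therefore define $m(s)=R(b)(s)/b(s)$, using any $b\in A(G)$ with
$b(s)\neq0$. Then $ma=R(a)$ for all $a\in A(G)$, so $m\in MA(G)$, and
\[ \pi(a)\big(T-\pi(m)\big)=0 \qquad (a\in A(G)). \]
Let $\zeta$ be a co-ordinate of a vector in the range of $T-\pi(m)$. Given $u\in A_c(G)$,
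choose $a\in A(G)$ with $au=u$. By \eqref{eq:action},
$\ip{\zeta}{u}=\ip{a\cdot\zeta}{u}=0$. Hence $\zeta=0$, and so $T=\pi(m)$. This identifies
the idealiser in $\mc B(E)$, and \eqref{eq:cb} then identifies the idealiser in
$\mc{CB}(E)$.
\end{proof}

\subsection{Comparison with earlier arguments}

We have kept from \cite{young,daws} the plan of letting $p\to1$. We have also kept from
\cite{daws} the use of $L^1(G)$ functions to check weak$^*$-continuity, and the passage
from $T$ to $R$. The savings are in three places.

The first is the construction of the action. In \cite{daws}, compatibility of the
end-point actions is checked on convolution products and then carried over to all of $L$.
This takes a core for the Tomita involution, the bounded approximation theorem for left
Hilbert algebras, and a refinement of an approximation theorem of Terp; see
\cite[Propositions~4.3 and~4.5, Theorem~4.6]{daws}. Here Proposition~\ref{prop:test}
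replaces these steps. Its ``if'' part corresponds to \cite[Proposition~4.3]{daws}, and our
proof of that part adapts the familiar reason why a closed right convolution operator is
affiliated with $VN_r(G)$. Caspers and de la Salle \cite[Section~3]{cds} also obtain
compatibility by localising, for completely bounded multipliers. They compress unbounded
operators to $L^2(F)$, for relatively compact $F\subseteq G$, and use Schur multipliers.

The second is the limit of the norms. The statement of Proposition~\ref{prop:limit} is
contained in \cite[Propositions~3.4 and~3.5]{daws}, where it is derived from Izumi's
pairing of $L^p$ with $L^{p'}$, Kaplansky's density theorem and Smith's lemma. The maps
$S_i$ avoid all three. Matrices cause no extra work, because their size enters only
through $C_i$, which disappears in the limit. For end-point continuity of general
interpolation scales, see \cite{milman}.

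The third is the idealiser. In \cite{daws}, $\pi(a)$ is cancelled on the right, which
requires $A(G)\cdot L^p(\hat G)$ to have dense span, and this rests on the density theorem
\cite[Proposition~4.7]{daws}. We cancel on the left, which requires only that test
functions separate points. Moreover, allowing infinite norms in
Proposition~\ref{prop:norm} gives \eqref{eq:cb}, so the completely bounded case needs no
separate argument.

\begin{thebibliography}{99}

\bibitem{bergh} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An
introduction}, Springer, 1976.

\bibitem{cds} M. Caspers and M. de la Salle, Schur and Fourier multipliers of an amenable
group acting on non-commutative $L^p$-spaces, \emph{Trans. Amer. Math. Soc.} 367 (2015),
6997--7013; arXiv:1303.0135.

\bibitem{cowling} M. Cowling, Some applications of Grothendieck's theory of topological
tensor products in harmonic analysis, \emph{Math. Ann.} 232 (1978), 273--285.

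\bibitem{dawsdual} M. Daws, Dual Banach algebras: representations and injectivity,
\emph{Studia Math.} 178 (2007), 231--275.

\bibitem{daws} M. Daws, Representing multipliers of the Fourier algebra on
non-commutative $L^p$ spaces, \emph{Canad. J. Math.} 63 (2011), 798--825. Results are
numbered as in the preprint arXiv:0906.5128.

\bibitem{DcH} J. De Canni\`ere and U. Haagerup, Multipliers of the Fourier algebras of
some simple Lie groups and their discrete subgroups, \emph{Amer. J. Math.} 107 (1985),
455--500.

\bibitem{ER} E.\,G. Effros and Z.-J. Ruan, \emph{Operator spaces}, Oxford University
Press, 2000.

\bibitem{eymard} P. Eymard, L'alg\`ebre de Fourier d'un groupe localement compact,
\emph{Bull. Soc. Math. France} 92 (1964), 181--236.

\bibitem{fls} B.\,E. Forrest, H.\,H. Lee and E. Samei, Projectivity of modules over
Fourier algebras, \emph{Proc. London Math. Soc.} 102 (2011), 697--730.

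\bibitem{gaudry} G.\,I. Gaudry, Quasimeasures and operators commuting with convolution,
\emph{Pacific J. Math.} 18 (1966), 461--476.

\bibitem{hilsum} M. Hilsum, Les espaces $L^p$ d'une alg\`ebre de von Neumann d\'efinies
par la d\'eriv\'ee spatiale, \emph{J. Funct. Anal.} 40 (1981), 151--169.

\bibitem{klz} C. Kriegler, C. Le Merdy and S. Zadeh, Positive isometric Fourier
multipliers on non-commutative $L^p$-spaces, preprint (2026), arXiv:2603.07754.

\bibitem{milman} M. Milman, Notes on limits of Sobolev spaces and the continuity of
interpolation scales, \emph{Trans. Amer. Math. Soc.} 357 (2005), 3425--3442.

\bibitem{pisier} G. Pisier, \emph{Introduction to operator space theory}, Cambridge
University Press, 2003.

\bibitem{terp} M. Terp, Interpolation spaces between a von Neumann algebra and its
predual, \emph{J. Operator Theory} 8 (1982), 327--360.

\bibitem{uygul} F. Uygul, A representation theorem for completely contractive dual Banach
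algebras, \emph{J. Operator Theory} 62 (2009), 327--340.

\bibitem{young} N.\,J. Young, Periodicity of functionals and representations of normed
algebras on reflexive spaces, \emph{Proc. Edinburgh Math. Soc.} 20 (1976/77), 99--120.

\end{thebibliography}

\end{document}
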